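# Dyadic histogram selection is minimax over every solid tree-symmetric class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the joint law of $n$ independent categorical variables. Akakpo proved that a penalized dyadic histogram, computable in linear time, is minimax over Besov bodies with $p\le 2$, $\alpha>1/p-1/2$ and a restricted radius, up to a constant depending on $(\alpha,p)$. We prove that the same estimator is minimax, up to one absolute constant, over every class of Haar coefficient magnitudes that is stable under shrinkage and under the automorphisms of the dyadic tree. We also give a formula, up to absolute constants, for the minimax risk of each such class. It yields the nonasymptotic minimax rate over all Besov bodies of positive smoothness, including $\alpha\le 1/p-1/2$. The general theorem also holds for dyadic CART under Gaussian noise. Without the symmetry assumption, every estimator loses a factor $\log n$.

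## 1. Setting and previous results

Let $n=2^N$ with $N\ge1$, and let $r\ge2$. We observe independent variables $Y_1,\dots,Y_n$ in $\{1,\dots,r\}$. Let $X_i\in\mathbb R^r$ be the indicator vector of $Y_i$, and let $s_i=\mathbb EX_i$. The parameter $s=(s_1,\dots,s_n)$ ranges over the set $\mathscr P$ of $r\times n$ matrices whose columns are probability vectors. We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, and $\|\cdot\|_p$ for the $\ell_p$ (quasi-)norm.

For a partition $m$ of $\{1,\dots,n\}$ into $|m|$ dyadic intervals, let $\Pi_m$ average the columns over each interval. The estimator of [1] is

$$\tilde s=\Pi_{\hat m}X,\qquad \hat m\in\arg\min_m\{\|X-\Pi_mX\|^2+c_0|m|\}.$$

It can be computed in $O(rn)$ operations.

A *node* is a dyadic interval with at least two points. Let $\mathcal D$ be the set of nodes, and let $\mathcal D_h$ be the set of nodes of *height* $h$, that is, of length $2^h$. The Haar vector $\phi_I$ equals $|I|^{-1/2}$ on the left half of $I$, $-|I|^{-1/2}$ on the right half, and $0$ elsewhere. Together with $\phi_\emptyset=n^{-1/2}(1,\dots,1)$, these vectors form an orthonormal basis of $\mathbb R^n$. Put

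$$b_I(s)=\Big\|\sum_i\phi_I(i)s_i\Big\|,\qquad I\in\mathcal D.$$

For a nonempty set $\Theta\subset[0,\infty)^{\mathcal D}$, define

$$\mathscr P(\Theta)=\{s\in\mathscr P:b(s)\in\Theta\},\qquad
\mathcal R(\Theta)=\inf_{\hat s}\sup_{s\in\mathscr P(\Theta)}\mathbb E_s\|\hat s-s\|^2.$$

Write $b^{(h)}$ for the restriction of $b$ to $\mathcal D_h$, and let $\delta=\alpha+1/2-1/p$. The Besov body $\Theta^\alpha_{p,q}(R)$ is defined by

$$\Big\|\big(2^{(N-h)\delta}\|b^{(h)}\|_p\big)_{1\le h\le N}\Big\|_q\le\sqrt n\,R.$$

**Known results in this model.** The main theorem of Akakpo [1, Theorem 2] states that, for $c_0$ large enough and $\Theta=\Theta^\alpha_{p,q}(R)$,

$$\sup_{s\in\mathscr P(\Theta)}\mathbb E_s\|\tilde s-s\|^2\le C(c_0,\alpha,p)\,\mathcal R(\Theta),$$

provided that

$$q=p\le2,\qquad \alpha>1/p-1/2,\qquad n^{-1/2}\le R<n^\alpha.\tag{1}$$

The rate in this range is $(nR^2)^{1/(1+2\alpha)}$. The lower bound is due to Durot, Lebarbier and Tocquet [3, Theorem 3], who also attain the rate under (1) with a wavelet estimator.

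**Known results in related models.**

- Donoho [4] connected dyadic CART with tree-structured Haar selection. Chatterjee and Goswami [6] proved oracle inequalities and rates for it, with logarithmic factors.
- Akakpo [2] obtained rates without logarithmic loss for anisotropic density estimation. In dimension one these require $\alpha>(1/p-1/2)_+$, and the constants depend on the class.
- Goldenshluger and Lepski [7] treated bounded densities in Nikol'skii classes up to logarithmic factors, including $\alpha\le1/p-1/2$. The exponent $\alpha p$ in Theorem 3 below already appears there.
- In the Gaussian model, Donoho, Liu and MacGibbon [5] determined the minimax risk of compact, convex, quadratically convex orthosymmetric sets up to a constant.
- For convex and star-shaped sets, minimax rates are characterized by local metric entropy [8, 9]. Fast estimators that are minimax up to logarithms over well-balanced symmetric norm balls are given in [10]. The estimators in [5] and [8–10] are built from the given class.

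## 2. New results

Let $G$ be the group of permutations of $\{1,\dots,n\}$ that map dyadic intervals onto dyadic intervals. It is the automorphism group of the dyadic tree. Call a nonempty set $\Theta\subset[0,\infty)^{\mathcal D}$ **admissible** if it is

- *solid*: $b\in\Theta$ and $0\le a\le b$ coordinatewise imply $a\in\Theta$;
- *tree-symmetric*: $b\in\Theta$ and $g\in G$ imply $b\circ g:=(b_{g(I)})_I\in\Theta$.

No convexity or smoothness is assumed. Every Besov body is admissible, whatever its parameters. So are weak Besov bodies, bodies with arbitrary level weights, and sparsity classes. Classes that depend on how the large coefficients are nested, such as Triebel–Lizorkin bodies and tree-sparse classes, are also admissible. Unions and intersections of admissible sets are admissible.

A *tree* is a possibly empty set $T\subset\mathcal D$ that contains all ancestors of each of its nodes. Let $\mathcal U$ be the set of $b\in[0,\infty)^{\mathcal D}$ satisfying

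$$\sum_{I\in T}b_I^2\le|T|\quad\text{for every tree }T,\tag{T}$$

$$\sum_{J\subseteq I}b_J^2\le|I|\quad\text{for every node }I.\tag{C}$$

Define

$$\rho(\Theta)=\sup\{\|b\|^2:b\in\Theta\cap\mathcal U\}.$$

**Theorem 1.** *Let $c_0\ge28$. For all $n=2^N$, all $r\ge2$ and every admissible $\Theta$,*

$$\frac{1+\rho(\Theta)}{4500}\le\mathcal R(\Theta)\le\sup_{s\in\mathscr P(\Theta)}\mathbb E_s\|\tilde s-s\|^2\le2c_0\,(1+\rho(\Theta)).$$

*In particular, $\tilde s$ is minimax within the factor $9000c_0$ over all admissible classes simultaneously.*

For Besov bodies, this removes every restriction in (1), as well as the dependence of the constant on $(\alpha,p)$. The numerical constants are not optimized.

The theorem also applies to the smallest admissible class containing a given signal,

$$\Theta_s=\{b\ge0:\ b\le b(s)\circ g\text{ for some }g\in G\}.$$

This gives a form of instance optimality:

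$$\mathbb E_s\|\tilde s-s\|^2\le9000c_0\,\mathcal R(\Theta_s)\qquad\text{for every }s\in\mathscr P.$$

**Theorem 2 (Gaussian noise).** *Let $X\sim\mathcal N(s,\sigma^2\mathrm{Id}_n)$ and $v=2\sigma^2$. Define $\tilde s$ with the penalty $c_0v|m|$, where $c_0\ge28$. For admissible $\Theta$, put*

$$\rho_v(\Theta)=\sup\Big\{\|b\|^2:\ b\in\Theta,\ \sum_{I\in T}b_I^2\le v|T|\text{ for every tree }T\Big\}.$$

*Over $\{s\in\mathbb R^n:b(s)\in\Theta\}$, both the minimax risk and the maximal risk of $\tilde s$ lie between $(v+\rho_v(\Theta))/4500$ and $2c_0(v+\rho_v(\Theta))$.*

We return to the categorical model. In the next theorem and its proof, the constants in $\asymp$, $\lesssim$ and $\gtrsim$ depend only on $(\alpha,p,q)$.

**Theorem 3 (all Besov bodies).** *Let $\alpha>0$, $0<p,q\le\infty$, $R>0$ and $\mathcal R=\mathcal R(\Theta^\alpha_{p,q}(R))$. If $R\ge n^\alpha$, then $\mathcal R\asymp n$.*

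*Suppose $R<n^\alpha$, and put $Q=n^{1/p-\alpha}R$. When $\delta\le0$, which forces $p<2$, also put*

$$\kappa=Q^p,\qquad \ell=\log_2\frac{2n}{\kappa\vee1}.$$

*Then:*

*(a) if $\alpha>1/p-1/2$,*
$$\mathcal R\asymp1+(nR^2)^{1/(1+2\alpha)};$$

*(b) if $\alpha=1/p-1/2$,*
$$\mathcal R\asymp1+\min_{p\le t\le2}Q^t\,\ell^{\,1-t/2+(1-t/q)_+};$$

*(c) if $\alpha<1/p-1/2$,*
$$\mathcal R\asymp1+\min\big\{\kappa\,\ell^{\alpha p},\ \kappa^{1/(1-\alpha p)}\big\}.$$

By Theorem 1, $\tilde s$ attains all these rates. For fixed $R$ and $n\to\infty$, the risk per observation $\mathcal R/n$ in the three cases has order

$$n^{-2\alpha/(1+2\alpha)},\qquad \Big(\frac{\log n}n\Big)^{\alpha p}(\log n)^{(1-p/q)_+},\qquad \Big(\frac{\log n}n\Big)^{\alpha p}.$$

The symmetry assumption cannot be dropped, and its absence costs exactly a factor of order $N=\log_2n$.

**Proposition 4.** *If $c_0\ge28$, then $\tilde s$ is minimax within the factor $700c_0N$ over every solid class. Conversely, every estimator has maximal risk at least $(N/18000)\,\mathcal R(\Theta)$ over some solid class $\Theta$.*

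**What is new.** To my knowledge, Theorems 1 and 2 are new, as are the rates (b) and (c) in this model. The estimator and its oracle inequality (Lemma 5) are known. The proof in [1] bounds the oracle inequality over each Besov body by approximation theory. We show instead that its right-hand side, evaluated at any signal, is up to a constant a minimax lower bound for every admissible class containing that signal. The main step is an entropy bound for orbits of $G$ (Lemma 8).

## 3. The upper bound

We prove Theorems 1 and 2 together. In the Gaussian case we rescale so that $v=1$.

A dyadic partition $m$ corresponds to the tree $T$ of intervals that are split to obtain it. Then $|m|=|T|+1$ and $\|s-\Pi_ms\|^2=\sum_{I\notin T}b_I(s)^2$. Hence

$$\min_m\{\|s-\Pi_ms\|^2+|m|\}=1+K(b(s)),\qquad K(b):=\min_T\Big\{|T|+\sum_{I\notin T}b_I^2\Big\}.$$

Apart from its constants, the next lemma follows from [3, Theorem 1], a model selection theorem in the style of Birgé and Massart. We include a short proof.

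**Lemma 5.** *If $c_0\ge28$, then $\mathbb E_s\|\tilde s-s\|^2\le2c_0(1+K(b(s)))$ in both models.*

*Proof.* Let $\xi=X-s$. We use two facts, valid for all deterministic $a$ and $m$:

$$\mathbb Ee^{\langle a,\xi\rangle}\le e^{\|a\|^2/4},\qquad \mathbb Ee^{\|\Pi_m\xi\|^2/4}\le4^{|m|}.\tag{2}$$

Both are immediate for Gaussian noise of variance $1/2$.

In the categorical model, $\langle a_i,X_i\rangle$ ranges over an interval of length at most $\sqrt2\|a_i\|$. Hoeffding's lemma gives the first bound.

For the second, write $\|\Pi_m\xi\|^2=\sum_{I\in m}Z_I^2$, where the variables $Z_I=|I|^{-1/2}\|\sum_{i\in I}\xi_i\|$ are independent. We have $\mathbb EZ_I^2\le1$, and changing one observation changes $Z_I$ by at most $\sqrt{2/|I|}$. McDiarmid's inequality gives $\mathbb P(Z_I>1+t)\le e^{-t^2}$. Since $Z_I^2\le2+2(Z_I-1)_+^2$, we obtain $\mathbb Ee^{Z_I^2/4}\le2\sqrt e<4$. This proves (2).

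Now put

$$B_m=\|s-\Pi_ms\|^2,\qquad V_m=\|\Pi_m\xi\|^2,\qquad L_m=\langle\xi,s-\Pi_ms\rangle,$$

$$U_m=-\tfrac12B_m-2L_m+\tfrac32V_m-c_0|m|.$$

Then $\|X-\Pi_mX\|^2=\|\xi\|^2+B_m+2L_m-V_m$. For any fixed $m$, the definition of $\hat m$ gives

$$\tfrac12\|\tilde s-s\|^2=\tfrac12(B_{\hat m}+V_{\hat m})\le B_m+2L_m+c_0|m|+U_{\hat m}.\tag{3}$$

By Cauchy–Schwarz and (2), every $m$ satisfies

$$\mathbb Ee^{U_m/12}\le e^{-c_0|m|/12}\big(\mathbb Ee^{-B_m/12-L_m/3}\big)^{1/2}\big(\mathbb Ee^{V_m/4}\big)^{1/2}\le(2e^{-c_0/12})^{|m|}\le5^{-|m|}.$$

By the Catalan bound, there are at most $4^{d-1}$ partitions with $d$ cells. Thus $\sum_m\mathbb Ee^{U_m/12}\le1$, and Jensen's inequality gives $\mathbb EU_{\hat m}\le0$. Take expectations in (3) and minimize over $m$. ∎

The next lemma turns the minimum defining $K$ into a maximum. It is an instance of polymatroid duality, in the sense of Edmonds [11].

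**Lemma 6.** *For every $b\in[0,\infty)^{\mathcal D}$,*

$$K(b)=\max\{\|a\|^2:\ 0\le a\le b,\ a\text{ satisfies (T)}\}.$$

*Proof.* Every feasible $a$ satisfies $\|a\|^2\le|T|+\sum_{I\notin T}b_I^2$ for all trees $T$. So the maximum is at most $K(b)$.

Let $a$ be a maximizer, which exists by compactness. Write $\mu(T)=\sum_{I\in T}a_I^2$, and call a tree *tight* if $\mu(T)=|T|$. The empty tree is tight. Unions and intersections of trees are trees, and for tight $T,T'$,

$$\mu(T\cup T')=|T|+|T'|-\mu(T\cap T')\ge|T\cup T'|.$$

Hence the union $T^*$ of all tight trees is tight. If $I\notin T^*$, then no tight tree contains $I$. Therefore $a_I=b_I$, since otherwise $a_I$ could be increased. It follows that $\|a\|^2=|T^*|+\sum_{I\notin T^*}b_I^2\ge K(b)$. ∎

**Proof of the upper bounds in Theorems 1 and 2.** For $s\in\mathscr P$, the array $b(s)$ satisfies (C), because Bessel's inequality gives

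$$\sum_{J\subseteq I}b_J(s)^2\le\sum_{i\in I}\|s_i\|^2\le|I|.$$

Let $s\in\mathscr P(\Theta)$, and let $a\le b(s)$ be the maximizer in Lemma 6. It satisfies (T) and (C), and it lies in $\Theta$ by solidity. Thus $K(b(s))\le\rho(\Theta)$, and Lemma 5 gives the bound. The Gaussian case is the same without (C). ∎

## 4. Two lemmas on the dyadic tree

An array in $\mathcal U$ need not be the Haar transform of a uniformly bounded function. A Calderón–Zygmund stopping time repairs this while keeping half of the energy.

**Lemma 7.** *If $a\ge0$ satisfies (C), there is a set $A\subset\operatorname{supp}a$ such that $F=\sum_{I\in A}a_I\phi_I$ satisfies*

$$\|F\|_\infty\le2,\qquad \|F\|^2\ge\|a\|^2/2.$$

*Proof.* For a dyadic interval $J$, singletons included, let $u_J$ be the constant value on $J$ of $\sum_{I\supsetneq J}a_I\phi_I$. It is zero at the root. Passing from a node $I$ to one of its halves changes it by $\pm a_I|I|^{-1/2}$, which is at most $1$ in absolute value by (C).

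Let $\mathcal J$ be the family of maximal dyadic intervals with $|u_J|>1$. These intervals are disjoint and satisfy $|u_J|\le2$. Let $A$ consist of the nodes of $\operatorname{supp}a$ that are contained in no $J\in\mathcal J$.

On each $J\in\mathcal J$ we have $F=u_J$. At every other point $i$ we have $|F(i)|=|u_{\{i\}}|\le1$. Hence $\|F\|_\infty\le2$. By (C), and since $|F|>1$ on each $J\in\mathcal J$,

$$\|a\|^2-\|F\|^2=\sum_{J\in\mathcal J}\sum_{I\subseteq J}a_I^2\le\sum_{J\in\mathcal J}|J|\le\|F\|^2.\qquad∎$$

The next lemma shows that, under (T), a signal with a few large coefficients has exponentially many well-separated rearrangements.

**Lemma 8 (entropy of an orbit).** *Let $a$ satisfy (T), and let $A$ be a set of $k\ge1$ nodes. Put $F=\sum_{I\in A}a_I\phi_I$ and suppose $W=\|F\|^2>0$. Then the orbit $\{F\circ g^{-1}:g\in G\}$ contains at least $2^{W/2-3k}$ points whose pairwise squared distances are at least $W/2$.*

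*Proof.* For $g\in G$ and a node $I$, let the bit $\omega_I$ record whether $g$ sends the left half of $I$ to the left or the right half of $g(I)$. This identifies $G$ with $\{0,1\}^{\mathcal D}$. Take $g$ uniformly at random, so that the bits are independent and fair. Note that $\phi_I\circ g^{-1}=\pm\phi_{g(I)}$.

For a set $S$ of nodes, let $\overline S$ be the smallest tree containing it. Call a node of a tree *internal* if at least one of its children is in the tree, and *branching* if both are. The leaves of $\overline A$ belong to $A$, so $\overline A$ has at most $k-1$ branching nodes.

Fix a nonempty $S\subset A$, and let $S^\circ$ be the set of internal nodes of $\overline S$. The tree $\overline S$ has at most $k$ leaves, so (T) gives

$$|S^\circ|\ge|\overline S|-k\ge\sum_{I\in S}a_I^2-k.$$

The event $g(S)\subset A$ implies $g(\overline S)\subset\overline A$. The latter event depends only on $(\omega_I)_{I\in S^\circ}$. We count the bit strings that realize it, choosing the bits from the root downwards.

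When $\omega_I$ is to be chosen, $g(I)$ is already determined. The node $I$ has a child in $\overline S$, and the two values of $\omega_I$ send this child to the two different children of $g(I)$. So at most one value is allowed, unless $g(I)$ is a branching node of $\overline A$. Since $g$ is injective on nodes, this exception occurs at most $k-1$ times along any sequence of choices. There are therefore at most $2^{k-1}$ allowed strings, and

$$\mathbb P(g(S)\subset A)\le2^{k-1-|S^\circ|}\le2^{\,2k-\sum_{I\in S}a_I^2}.\tag{4}$$

If $I\in A$ and $g(I)\notin A$, the Haar coefficient of $F\circ g^{-1}-F$ at $g(I)$ is $\pm a_I$. Thus $\|F\circ g^{-1}-F\|^2<W/2$ forces the set $S=\{I\in A:g(I)\in A\}$ to satisfy $\sum_{I\in S}a_I^2>W/2$. A union bound over the subsets of $A$, together with (4), gives

$$\mathbb P\big(\|F\circ g^{-1}-F\|^2<W/2\big)\le2^{3k-W/2}.$$

The group $G$ acts by isometries and preserves the law of $F\circ g^{-1}$. So the same bound holds for the open ball of squared radius $W/2$ around any point of the orbit.

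Take a maximal subset of the orbit with pairwise squared distances at least $W/2$. The balls around its points cover the orbit, so it has at least $2^{W/2-3k}$ points. ∎

## 5. The lower bound

For $f\in\mathbb R^n$ with $\|f\|_\infty\le1/4$, define $s^f\in\mathscr P$ by

$$s^f_i=(\tfrac12+f_i,\ \tfrac12-f_i,\ 0,\dots,0)^{\mathsf T}.$$

In the Gaussian model, put $s^f=\sqrt2f$ for arbitrary $f\in\mathbb R^n$. Let $P_f$ be the law of the data under $s^f$. In both models,

$$b_I(s^f)=\sqrt2\,|\langle f,\phi_I\rangle|,\qquad \|s^f-s^{f'}\|^2=2\|f-f'\|^2,\qquad \mathrm{KL}(P_f,P_{f'})\le6\|f-f'\|^2.\tag{5}$$

In the categorical case the last bound follows from $\mathrm{KL}(\mathrm{Ber}(x),\mathrm{Ber}(y))\le(x-y)^2/(y(1-y))$.

Fix $b\in\Theta\cap\mathcal U$. In the Gaussian case, fix any $b\in\Theta$ satisfying (T). Put

$$M=\|b\|^2,\qquad E=\sum_I\min(b_I^2,1).$$

It suffices to show that the minimax risk $\mathcal R$ is at least $(1+M)/4500$.

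**Step 1: unknown signs (Assouad's argument).** Let $\tau_\emptyset=1/16$ and $\tau_I=\min(b_I,1)/16$. For a sign vector $\varepsilon$, put

$$f_\varepsilon=\sum_{I\in\mathcal D\cup\{\emptyset\}}\varepsilon_I\tau_I\phi_I.$$

Then $\|f_\varepsilon\|_\infty\le\frac1{16}\sum_{h\ge0}2^{-h/2}<1/4$, and $b(s^{f_\varepsilon})\in\Theta$ by solidity. By (5), flipping one sign gives a divergence of at most $6/64$. By Pinsker's inequality, the corresponding total variation distance is at most $1/4$.

Projecting an estimator $\hat s$ onto the affine span of the $s^f$ gives an estimator $\hat f$ with $\|\hat s-s^f\|^2\ge2\|\hat f-f\|^2$. For all real $x$ we have $(x-\tau_I)^2+(x+\tau_I)^2\ge2\tau_I^2$. Pair the sign vectors that differ only at $I$, and integrate this inequality against the minimum of their two densities. This shows that the mean squared error of $\langle\hat f,\phi_I\rangle$, averaged over $\varepsilon$, is at least $\frac34\tau_I^2$. Summing over $I$ gives

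$$\mathcal R\ge\frac3{512}(1+E).\tag{6}$$

If $M\le25(1+E)$, then $1+M\le26(1+E)$, and (6) proves the claim.

**Step 2: unknown locations (Fano's argument).** Suppose $M>25(1+E)$. Let $a_I=b_I\mathbf 1\{b_I\ge1\}$. Then $a$ has at most $E$ nonzero entries, and $\|a\|^2\ge M-E\ge24M/25$.

In the categorical model, take $A$ and $F$ from Lemma 7. In the Gaussian model, take $A=\operatorname{supp}a$ and $F=\sum_{I\in A}a_I\phi_I$. In both cases $k=|A|$ and $W=\|F\|^2$ satisfy

$$W\ge\frac{12}{25}M>12(1+k).$$

Lemma 8 gives points $F_1,\dots,F_P$ in the orbit of $F$, with $P\ge2^{W/4}$ and pairwise squared distances at least $W/2$. Put $f_j=F_j/16$.

Permutations preserve the supremum norm, so $\|f_j\|_\infty\le1/8$ in the categorical case. By symmetry and solidity, $b(s^{f_j})\in\Theta$. By (5),

$$\|s^{f_j}-s^{f_l}\|^2\ge\frac W{256}\quad(j\ne l),\qquad \mathrm{KL}(P_{f_j},P_0)\le\frac{6W}{256}.$$

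By Fano's inequality, every test between these $P$ hypotheses has average error probability at least

$$1-\frac{6W/256+\ln2}{\ln P}\ge1-\frac3{32\ln2}-\frac4W\ge\frac12.$$

Apply this to the test that selects the hypothesis nearest to $\hat s$. When that test errs, the loss is at least $W/1024$. Since $M>25$,

$$\mathcal R\ge\frac W{2048}\ge\frac{12(1+M)}{26\cdot2048}\ge\frac{1+M}{4500}.$$

Taking the supremum over $b$ completes the proofs of Theorems 1 and 2. ∎

## 6. Besov bodies: proof of Theorem 3

Write $\Theta=\Theta^\alpha_{p,q}(R)$, $\rho=\rho(\Theta)$ and $D=(nR^2)^{1/(1+2\alpha)}$. By Theorem 1, it suffices to find the order of $1+\rho$. Put

$$x_h=2^{-h\delta}\|b^{(h)}\|_p.$$

Then $b\in\Theta$ if and only if $\|x\|_q\le Q$.

### 6.1 Upper bounds

Condition (C) gives $\rho\le n$. So assume $R<n^\alpha$.

Let $b\in\mathcal U$ and $H\in\{0,\dots,N\}$. Consider the smallest tree containing all nodes of height greater than $H$, and every node $I$ of height $h\le H$ with $b_I^2>H+1-h$. There are fewer than $n2^{-H}$ nodes of the first kind. Each node of the second kind adds at most $H+1-h$ nodes to the tree. Applying (T) to this tree, and using $b_I^2\le|I|$, we get

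$$\|b\|^2\le n2^{-H}+\sum_{h=1}^H\sum_{I\in\mathcal D_h}\min\{b_I^2,\ H+1-h,\ 2^h\}.\tag{7}$$

For $p\le t\le2$, we have $\min(y^2,\lambda)\le y^t\lambda^{1-t/2}$ and $\|\cdot\|_t\le\|\cdot\|_p$. Hence

$$\|b\|^2\le n2^{-H}+\sum_{h=1}^H\min\{H+1-h,\ 2^h\}^{1-t/2}\,2^{h\delta t}x_h^t.\tag{8}$$

Now let $b\in\Theta\cap\mathcal U$.

**Case (a).** For $p>2$, Hölder's inequality gives $\Theta^\alpha_{p,q}(R)\subset\Theta^\alpha_{2,q}(R)$, so we may assume $p\le2$. By increasing $R$ if necessary, we may also assume $1\le D<n$.

Take $t=p$ and $H=\lfloor\log_2(n/D)\rfloor$ in (8). Since $\delta>0$,

$$\|b\|^2\le2D+Q^p2^{H\delta p}\sum_{j\ge0}(j+1)^{1-p/2}2^{-j\delta p}\lesssim D+Q^p(n/D)^{\delta p}=2D.$$

In the other two cases $\kappa<n$, so $1<\ell\le N+1$. We take $H=\lfloor\ell\rfloor-1$, which gives $n2^{-H}\le2(\kappa\vee1)$.

**Case (b).** Here $\delta=0$. For $p\le t\le2$ we have $\sum_{h\le H}x_h^t\le Q^t\ell^{(1-t/q)_+}$ and $\kappa\vee1\le1+Q^t$. Thus (8) gives

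$$\|b\|^2\lesssim1+\psi(t),\qquad \psi(t):=Q^t\ell^{\,1-t/2+(1-t/q)_+}.$$

**Case (c).** Here $\delta<0$, and $1-p/2+\delta p=\alpha p\in(0,1)$. Take $t=p$ in (8) and split the sum at $2^h=\ell$:

$$\|b\|^2\le2(\kappa\vee1)+\kappa\sum_{h\ge1}\min\{\ell,2^h\}^{1-p/2}2^{h\delta p}\lesssim1+\kappa\ell^{\alpha p}.$$

For the second bound, put $L_0=\kappa^{1/(1-\alpha p)}$. From $b_I^2\le2^h$ and $\|b^{(h)}\|_p\le2^{h\delta}Q$ we obtain

$$\|b^{(h)}\|^2\le\min\{\kappa2^{h\alpha p},\ Q^22^{2h\delta}\}=L_0\min\big\{(2^h/L_0)^{\alpha p},\ (2^h/L_0)^{2\delta}\big\}.$$

Summing the two geometric series gives $\|b\|^2\lesssim L_0$.

### 6.2 Lower bounds

Every $\{0,1\}$-valued array belongs to $\mathcal U$. The indicator of $\mathcal D_h$ belongs to $\Theta$ exactly when $n2^{-h}\le D$. Hence $\rho\ge\min(D,n)/2$ whenever $D\ge1$. This proves the lower bound in (a), and also for $R\ge n^\alpha$.

Now let $\delta\le0$ and $R<n^\alpha$.

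If $\ell<64$, the right-hand sides in (b) and (c) are $\lesssim1+\kappa$. The indicator of $\lfloor\kappa/2\rfloor$ nodes of height one, multiplied by $2^\delta$, lies in $\Theta\cap\mathcal U$. So $1+\rho\gtrsim1+\kappa$, as required.

Assume from now on that $\ell\ge64$. We use the following construction.

**Isolated spikes.** Let $0<L\le\ell$. Prescribe a list of at most $(\kappa\vee1)\ell$ heights, repetitions allowed, each satisfying $1\le h\le\ell/4$ and $2^h\ge L$.

Put $H'=\lfloor\ell/2\rfloor\le N$. The number of nodes of height $H'$ is at least $(\kappa\vee1)2^{\ell/2-1}\ge(\kappa\vee1)\ell$. So we can choose nodes of the prescribed heights inside distinct nodes of height $H'$. Set $b_I^2=L/4$ on the chosen nodes, and $b_I=0$ elsewhere.

This array lies in $\mathcal U$. Condition (C) holds because the chosen nodes are disjoint and satisfy $b_I^2\le|I|$. Condition (T) holds because the paths from the chosen nodes up to height $H'$ are disjoint, and each contains $H'+1-h\ge\ell/4$ nodes.

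**Case (c).** If $\kappa<1$, the claimed rate has order one and there is nothing to prove. Otherwise put

$$L=\min(\ell,L_0),\qquad \nu=\lfloor\kappa L^{\alpha p-1}\rfloor\in[1,\kappa].$$

Place $\nu$ spikes at the height $h$ defined by $L<2^h\le2L$. This is allowed, since $1\le h\le\log_2(2\ell)\le\ell/4$. We have

$$x_h\le(2L)^{-\delta}\nu^{1/p}L^{1/2}\le2^{-\delta}Q.$$

Thus $2^\delta b\in\Theta\cap\mathcal U$, and

$$\rho\gtrsim\nu L\gtrsim\kappa L^{\alpha p}=\min\{\kappa\ell^{\alpha p},L_0\}.$$

**Case (b).** Let $w$ be an integer with $1\le w\le\ell/8$. Put

$$y=Qw^{-1/q},\qquad L=\min(\ell,y^2),\qquad \nu=\lfloor(y^2/L)^{p/2}\rfloor\in[1,\kappa\vee1].$$

Place $\nu$ spikes at each of $w$ distinct heights in $[\ell/8,\ell/4]$. This is allowed, since $2^{\ell/8}\ge\ell$. Then $x_h\le y$ at these heights and $x_h=0$ at the others, so $b\in\Theta$. Therefore

$$\rho\ge\frac{w\nu L}4\ge\frac{\Phi(w)}8,\qquad \Phi(w):=\min\big\{Q^2w^{1-2/q},\ Q^pw^{1-p/q}\ell^{1-p/2}\big\}.$$

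Every real $w\in[1,\ell]$ is within a factor $16$ of an integer in $[1,\ell/8]$. Hence $\rho\gtrsim\Phi(w)$ for all real $w\in[1,\ell]$. We choose $w$ as follows.

- If $q\le p$, then $\Phi(1)=\min\{\psi(2),\psi(p)\}$.
- If $q\ge2$, then $\Phi(\ell)=\min\{\psi(2),\psi(p)\}$.
- If $p<q<2$, put $w_*=(Q^2/\ell)^{q/2}$. When $w_*\le1$ we have $\Phi(1)=\psi(2)$. When $1\le w_*\le\ell$ we have $\Phi(w_*)=\psi(q)$. When $w_*\ge\ell$ we have $\Phi(\ell)=\psi(p)$.

In every case $\rho\gtrsim\min_{p\le t\le2}\psi(t)$. This completes the proof of Theorem 3. ∎

## 7. Without symmetry: proof of Proposition 4

The upper bound in Theorem 1 and inequality (6) use only solidity. For $b\in\Theta\cap\mathcal U$, inequality (7) with $H=N$, followed by (6), gives

$$1+\|b\|^2\le2N\Big(1+\sum_I\min(b_I^2,1)\Big)\le\frac{1024}3N\,\mathcal R(\Theta).$$

So the maximal risk of $\tilde s$ is at most $2c_0(1+\rho(\Theta))\le700c_0N\,\mathcal R(\Theta)$.

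For the converse, let $\Theta_I$ be the solid set of arrays supported on the single node $I$. On $\mathscr P(\Theta_I)$, projecting the rows of $X$ onto $\operatorname{span}(\phi_\emptyset,\phi_I)$ gives an unbiased estimator with risk at most $2$. Thus $\mathcal R(\Theta_I)\le2$.

The union $\bigcup_I\Theta_I$ is admissible. It contains the array with a single entry $b_I^2=N/2$ at height $\lceil N/2\rceil$, and this array lies in $\mathcal U$. By Theorem 1, every estimator has maximal risk at least $N/9000$ over the union, and hence over some $\mathscr P(\Theta_I)$. This is at least $(N/18000)\,\mathcal R(\Theta_I)$. ∎
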